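# Analytic reweighting for Drell–Yan contact interactions: exact one-loop electroweak corrections and NNLL resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroweak corrections to the quark–lepton contact interactions probed in high-energy Drell–Yan production are currently included through one-loop logarithms. We obtain the complete one-loop correction in closed form, for neutral and charged production and any flavour-conserving current–current four-fermion operator, with exact dependence on the $W$, $Z$ and top masses. We then resum the logarithms in the factor that reweights the Standard Model amplitude into the new physics one. In three of the four chirality channels the Sudakov logarithms cancel from this factor to all orders. In the fourth they reduce to an elementary function. Together with our one-loop result, this gives the factor at next-to-next-to-leading logarithmic (NNLL) accuracy. For the W parameter, the non-logarithmic terms lower the new physics term in central charged production by about 4%.

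## 1 Introduction

The high-mass tails of the Drell–Yan (DY) distributions are among the best LHC probes of heavy new physics [1]. A contact interaction changes the amplitude by a relative amount proportional to the squared dilepton mass $s$. Electroweak (EW) corrections also grow with $s$, and reach tens of percent in the region that drives the sensitivity. They must be known for the contact amplitude as well as for the Standard Model (SM) one.

Torre, Ricci and Wulzer [2] showed that new physics can be added to a SM simulation by multiplying each event by an analytic factor. Their factor is exact at next-to-leading order (NLO) in QCD and contains the double and single EW logarithms at one loop. They could validate these logarithms only in the SM, since no complete EW calculation with the operators existed.

The method was later applied to all seven semileptonic operators [3], and the one-loop Sudakov approximation was established and automated for four-fermion operators [4]. Exact NLO EW results exist for neutral DY with the other dimension-six operators [5], and with electron–top operators, which first enter at one loop [6]. Double logarithms have been resummed for contact interactions at lepton colliders [7], and two-loop logarithms have been automated in the SM [8]. Recent fits rescale the SM prediction by a leading-order ratio [9]. To our knowledge, the operators that dominate the DY tails have not been treated beyond logarithmic accuracy at one loop, nor at NNLL.

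This paper takes both steps. The exact one-loop amplitude is the sum of eqs. (7) and (10). The NNLL reweighting factor is eq. (20), and eq. (21) combines the two. NNLL is reachable because the two-loop collinear functions, which either amplitude alone would need, cancel in the ratio.

Several ingredients are borrowed. The factorization of EW amplitudes is due to Chiu, Manohar and collaborators [10, 11], and the isospin mixing matrix is known from SM four-fermion scattering [10, 12]. Related one-loop amplitudes with dimension-six operators have been computed at zero momentum [13] and in massless gauge theory [14]. Our work is entirely analytic: we provide no event generator and no new sensitivity projections.

Section 2 contains the one-loop calculation and section 3 the resummation. Section 4 specializes to the W and Y parameters and presents checks. We conclude in section 5. Two appendices collect the loop integrals and the SM input.

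## 2 Reweighting at one loop

We fix conventions in section 2.1, compute the two classes of graphs in sections 2.2 and 2.3, and assemble the reweighting factor in section 2.4.

### 2.1 Operators and conventions

Consider $q_1\bar q_2\to l_1\bar l_2$, with $t=(p_{q_1}-p_{l_1})^2$ and $u=(p_{q_1}-p_{\bar l_2})^2$. For massless fermions of given chiralities there is one independent helicity amplitude, so to all orders

$$\mathcal M=(\mathcal C_{\rm SM}+\mathcal C_{\rm NP})\,(\bar v\gamma^\mu P_{\chi_q}u)(\bar u\gamma_\mu P_{\chi_l}v).$$

Here $\mathcal C_{\rm NP}$ is the term with one operator insertion. The reweighting factor is

$$\rho=|1+R|^2,\qquad R=\mathcal C_{\rm NP}/\mathcal C_{\rm SM}. \tag{1}$$

We write the current–current operators of the Warsaw basis [15] as

$$\mathcal L=\tfrac12 K_{abcd}\,(\bar\psi_a\gamma^\mu\psi_b)(\bar\psi_c\gamma_\mu\psi_d),\qquad K_{abcd}=K_{cdab}. \tag{2}$$

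The indices run over all chiral fermions, including colour, isospin and family. Four-quark and four-lepton operators are allowed. By flavour conservation we mean that the number of each of the fifteen chiral multiplets is conserved.

All fermions except the top are massless, the external quarks are $u,d,s,c$, and the CKM matrix is set to one. For operators symmetric in the first two families, the Cabibbo angle only multiplies the charged amplitudes.

Let $\mathcal T^V$ be the Hermitian matrix that couples $V=\gamma,Z,W^1,W^2$ to fermions, coupling constant included. At tree level

$$\mathcal C^{(0)}_{\rm SM}=\sum_V\frac{\mathcal T^V_q\mathcal T^V_l}{s-m_V^2},\qquad \mathcal C^{(0)}_{\rm NP}=K\equiv K_{q_2q_1l_1l_2}.$$

We view $K$ as a matrix on the product of the quark and lepton isospin spaces. In the LL channel, with $T^I=\sigma^I/2$,

$$K=K_1+K_3\,\tau,\qquad \tau=T^I_qT^I_l, \tag{3}$$

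where $K_1$ and $K_3/4$ are the coefficients of $O_{lq}^{(1)}$ and $O_{lq}^{(3)}$. The processes $u\bar u\to l^-l^+$, $d\bar d\to l^-l^+$ and $u\bar d\to\nu l^+$ have

$$K_u=K_1-\tfrac14K_3,\qquad K_d=K_1+\tfrac14K_3,\qquad K_c=\tfrac12K_3 .$$

The other chirality channels have a single coefficient $K=K_1$.

We work in Feynman gauge and $d=4-2\epsilon$ dimensions, with anticommuting $\gamma_5$ and a small photon mass. The $K$'s are $\overline{\rm MS}$ coefficients at the scale $\mu$. Evanescent operators are defined as in ref. [16]. For (equal, opposite) chiralities,

$$\begin{aligned}\gamma^\mu\gamma^\nu\gamma^\rho\otimes\gamma_\rho\gamma_\nu\gamma_\mu&\to(4-8\epsilon,\;16-16\epsilon)\,\gamma^\mu\otimes\gamma_\mu,\\ \gamma^\mu\gamma^\nu\gamma^\rho\otimes\gamma_\mu\gamma_\nu\gamma_\rho&\to(16-4\epsilon,\;4+4\epsilon)\,\gamma^\mu\otimes\gamma_\mu .\end{aligned} \tag{4}$$

The SM inputs are $\alpha$, $m_W$ and $m_Z$, which the operators (2) do not shift at one loop.

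A one-loop graph with one contact vertex is of one of three types:

1. A gauge boson joins two external legs, or a leg to itself.
2. Two legs of the vertex form a loop that emits an $s$-channel gauge boson.
3. Two legs of the vertex close on each other, giving a fermion self-energy.

The third type vanishes. The loop is odd in its momentum, and flavour conservation forbids a chirality flip through the top mass. Higgs and Goldstone bosons do not contribute, because they would have to couple to a massless fermion.

### 2.2 Exchanges between external legs

By a four-dimensional Fierz rearrangement, any two legs of the vertex form either a vector or a scalar current. The $s$-channel pairs are always vector. The $t$-channel pairs are vector for equal chiralities and scalar for opposite ones, and the reverse holds in the $u$ channel.

Two functions therefore suffice. Appendix A computes them for a boson of mass $M$ and an invariant $z$:

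$$\begin{aligned}F_V(z)&=-\frac72+\frac2r+\Big(3-\frac2r\Big)\log r-2\Big(1-\frac1r\Big)^2\Phi,\\ F_S(z)&=\frac52+3\log\frac{\mu^2}{M^2}-2\Phi,\end{aligned} \tag{5}$$

with $r=-z/M^2-i0$ and $\Phi=\pi^2/6-{\rm Li}_2(1-r)$. In both we have subtracted the vector vertex at $z=0$. The functions attached to the three channels are

| chiralities | $F_s$ | $F_t$ | $F_u$ |
|---|---|---|---|
| equal | $F_V(s)$ | $F_V(t)$ | $F_S(u)+3$ |
| opposite | $F_V(s)$ | $F_S(t)$ | $F_V(u)+3$ |

The constant $3$ comes from eq. (4).

The subtraction accounts exactly for the wave-function factors. Gauge invariance means $[\mathcal T_q+\mathcal T_l,K]=0$ for each $V$. Expanding the double commutator gives

$$\tfrac12\{\mathcal T_q^2+\mathcal T_l^2,K\}=\mathcal T_qK\mathcal T_q+\mathcal T_lK\mathcal T_l+\mathcal T_qK\mathcal T_l+\mathcal T_lK\mathcal T_q-\{\mathcal T_q\mathcal T_l,K\}. \tag{6}$$

The left side is the group factor of the wave-function corrections, whose coefficient is minus the vector vertex at $z=0$ by the Ward identity. The right side is the sum of the group factors of the six vertex graphs. Hence

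$$\boxed{\begin{aligned}16\pi^2\,\delta K_{\rm leg}=\sum_V\Big[&F_s\,(\mathcal T_qK\mathcal T_q+\mathcal T_lK\mathcal T_l)+F_t\,(\mathcal T_qK\mathcal T_l+\mathcal T_lK\mathcal T_q)\\&-F_u\,\{\mathcal T_q\mathcal T_l,K\}\Big]\end{aligned}} \tag{7}$$

with $\mathcal T=\mathcal T^V$ and $M=m_V$ in each term.

In components, the photon and the $Z$, with couplings $g_f$, each contribute

$$\big[(g_{q_1}g_{q_2}+g_{l_1}g_{l_2})F_s+(g_{q_1}g_{l_1}+g_{q_2}g_{l_2})F_t-(g_{q_1}g_{l_2}+g_{q_2}g_{l_1})F_u\big]K .$$

The $W$ contributes $g^2w$. Here $w=0$ for RR, $w=\frac12KF_s$ for LR and RL, and for LL

$$w_u=K_dF_s-K_cF_u,\qquad w_d=K_uF_s+K_cF_t,\qquad w_c=K_dF_t-K_uF_u. \tag{8}$$

### 2.3 Fermion loops

Let fermions $c$ and $d$ run between the contact vertex and a gauge vertex with Lorentz index $\nu$. Terms proportional to the total momentum vanish on the massless external currents. With a Feynman parameter $x$ and $\Delta=xm_c^2+(1-x)m_d^2-x(1-x)s-i0$, the shifted loop momentum obeys $(2-d)k^2/d\to-\Delta$ under the integral.

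The two propagators and the gauge vertex thus reduce, exactly in $d$, to a scalar bubble times

$$\gamma^\nu\big[(x(1-x)s-\Delta)\,\mathcal T^V_{dc}+m_cm_d\,\hat{\mathcal T}^V_{dc}\big].$$

The matrix $\hat{\mathcal T}$ is the coupling of the fields of opposite chirality, and matters only for the top.

If the fermion line is closed, the trace and its sign give $-2\gamma^\nu$. If it is open, one has instead $\gamma^\mu\gamma^\nu\gamma_\mu=-2(1-\epsilon)\gamma^\nu$. Labelling the two cases by $n=0,1$ and subtracting the pole,

$$\Pi^V_{n,dc}=-2\int_0^1\!dx\,\big[(x(1-x)s-\Delta)\,\mathcal T^V_{dc}+m_cm_d\,\hat{\mathcal T}^V_{dc}\big]\Big(\log\frac{\mu^2}{\Delta}-n\Big). \tag{9}$$

The loop can sit on either side of the gauge propagator, so

$$\boxed{\begin{aligned}16\pi^2\,\delta K_{\rm loop}&=\sum_V\frac{\Gamma^V_{q_2q_1}\mathcal T^V_{l_1l_2}+\mathcal T^V_{q_2q_1}\Gamma^V_{l_1l_2}}{s-m_V^2},\\ \Gamma^V_{ab}&=\sum_{c,d}\big(K_{abcd}\,\Pi^V_{0,dc}+K_{adcb}\,\Pi^V_{1,dc}\big).\end{aligned}} \tag{10}$$

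For massless fermions,

$$\Pi_n^V=s\,p_n\mathcal T^V,\qquad p_n=\tfrac23\big(L-\tfrac53+n\big),\qquad L=\log\frac{s}{\mu^2}-i\pi. \tag{11}$$

The poles proportional to $m_t^2$ and $m_V^2$ renormalize the operators that couple the Higgs current to a fermion current. If their $\overline{\rm MS}$ coefficients are nonzero, their tree-level effects, which do not grow with $s$, are to be added.

### 2.4 The reweighting factor

Let $\delta\mathcal C_{\rm SM}$ be the known one-loop SM amplitude [17]. Then

$$R_{\text{1-loop}}=\frac{K+\delta K_{\rm leg}+\delta K_{\rm loop}}{\mathcal C^{(0)}_{\rm SM}}-\frac{K\,\delta\mathcal C_{\rm SM}}{\big(\mathcal C_{\rm SM}^{(0)}\big)^2}. \tag{12}$$

The photon mass enters both amplitudes through the same soft and collinear factor, displayed in eq. (14), and cancels. Since $R$ is linear in the coefficients, $\rho$ remains a quadratic polynomial that can be stored with each event.

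An NLO EW cross-section also needs real photon emission. Take all particles outgoing, with charges $Q_i$. Let $a,b$ be the negative-helicity fermions and $c,d$ the positive-helicity ones, so that the Born amplitude is $2K\langle ab\rangle[cd]$. Attaching a positive-helicity photon $k$, with reference spinor $\xi$, to the four legs gives

$$2\sqrt2\,eK\langle ab\rangle\Big\{[cd]\sum_i\frac{Q_i\langle i\xi\rangle}{\langle ik\rangle\langle\xi k\rangle}-\frac{Q_c[kd]}{\langle ck\rangle}-\frac{Q_d[ck]}{\langle dk\rangle}\Big\}. \tag{13}$$

The other helicity follows by conjugation, and the photon–quark channels by crossing. Radiative events are reweighted with the ratio of eq. (13) to the SM tree amplitude. At strict NLO, the one-loop part of $\rho$ multiplies only the Born term.

## 3 Reweighting to all orders

We now take $s\sim|t|\sim|u|\gg m_W^2,m_t^2$. Section 3.1 splits the one-loop amplitude into hard and low-scale parts, and section 3.2 uses them to resum the logarithms.

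### 3.1 The high-energy limit

At large $r$ one has $\Phi\to\frac12\log^2r+\pi^2/3$. With $L_z=\log(-z/\mu^2)$ and $L_M=\log(M^2/\mu^2)$, eq. (5) becomes $F_{V,S}\to f_{V,S}+f_0$, where

$$\begin{gathered}f_V=-L_z^2+3L_z-8+\frac{\pi^2}6,\qquad f_S=-L_z^2-2+\frac{\pi^2}6,\\ f_0=2L_zL_M-L_M^2-3L_M+\frac92-\frac{5\pi^2}6 .\end{gathered} \tag{14}$$

All the mass dependence is in $f_0$. It is the same for both Dirac structures and equals the low-scale matching function of ref. [10]. The remainder is thus the $\overline{\rm MS}$ hard coefficient $H^{\rm NP}$.

We remove from all hard coefficients the common factor

$$1+\frac{f_V(s)}{16\pi^2}\Big[g^2(C_q+C_l)+g'^2(y_q^2+y_l^2)+\tfrac43g_s^2\Big], \tag{15}$$

where $y$ is the hypercharge and $C=3/4$ for doublets, $0$ for singlets. This factor includes the whole one-loop QCD correction.

By eq. (6), removing it amounts to replacing $F_s\to0$ and $F_{t,u}\to\phi_{t,u}$ in eq. (7). Defining $\ell_t=\log(-t/s)+i\pi$, and likewise $\ell_u$, we have

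| chiralities | $\phi_t+2L\ell_t+\ell_t^2$ | $\phi_u+2L\ell_u+\ell_u^2$ |
|---|---|---|
| equal | $3\ell_t$ | $9-3L$ |
| opposite | $6-3L$ | $3\ell_u+3$ |

The sum over $V$ now runs over the generators of $SU(2)\times U(1)$. The isospin algebra needed is

$$T_q^IT_q^J\,T_l^IT_l^J=\tfrac3{16}-\tfrac12\tau,\qquad T_q^IT_q^J\,T_l^JT_l^I=\tfrac3{16}+\tfrac12\tau .$$

With $h=g'^2y_qy_l$, the components of $H^{\rm NP}=H_1^{\rm NP}+H_3^{\rm NP}\tau$ are

$$\begin{aligned}H_1^{\rm NP}&=K_1+\frac{(2hK_1+\frac38g^2K_3)(\phi_t-\phi_u)+P_1}{16\pi^2},\\ H_3^{\rm NP}&=K_3+\frac{(2hK_3+2g^2K_1)(\phi_t-\phi_u)+g^2K_3(\phi_t+\phi_u)+P_3}{16\pi^2}.\end{aligned} \tag{16}$$

Outside the LL channel only the first line exists, with $K_3=0$.

The combination $P_1+P_3\tau$ is the right side of eq. (10) with all masses set to zero. For semileptonic operators,

$$\begin{aligned}P_1&=g'^2p_0\Big[y_l\sum_{l'}N_{l'}y_{l'}K_1(q,l')+y_q\sum_{q'}N_{q'}y_{q'}K_1(q',l)\Big],\\ P_3&=\tfrac12g^2p_0\Big[\sum_{l'}K_3(q,l')+3\sum_{q'}K_3(q',l)\Big].\end{aligned}$$

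The sums run over the multiplets of all families, with $N$ components each.

Higgs-current operators also grow with $s$ at one loop, through the scalar bubble $p_H=\frac13(L-\frac83)$. Normalize their coefficients as in eq. (3), with the Higgs current in place of one fermion current. They then add $g'^2p_H[y_lK_1(q,H)+y_qK_1(l,H)]$ to $P_1$, and $\frac12g^2p_H[K_3(q,H)+K_3(l,H)]$ to $P_3$.

### 3.2 Electroweak logarithms

We rely on two published results.

**Factorization** [10, 11]. Up to power corrections, the amplitude of a process $p$ is

$$\mathcal C_p=Z_p\;D_p(\mu_l)\cdot H(\mu_l).$$

The vector $H$ has one component for each gauge-invariant contraction of the four fields, and it alone depends on the hard interaction. The scalar $Z_p$ contains the collinear functions and the QED and QCD effects below $\mu_l$. The soft function $D_p$ depends on directions and masses, and has no large logarithms at $\mu_l\sim m_W$.

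**Evolution** [18]. Through two loops, $dH/d\log\mu=\Gamma H$ with

$$\Gamma=\sum_{G}\gamma_G\sum_{i<j}\mathbf T^G_i\cdot\mathbf T^G_j\log\frac{\mu^2}{-s_{ij}}+\sum_i\gamma_i .$$

Here $G$ runs over the gauge groups and the $\gamma_i$ are scalars. For $SU(2)$ with the SM field content [12],

$$\gamma_2=4a\Big[1+a\Big(\frac{70}9-\frac{2\pi^2}3\Big)\Big],\qquad a=\frac{g^2(\mu)}{16\pi^2}. \tag{17}$$

In the LR, RL and RR channels $H$ has one component. Then $Z_p$, $D_p$ and the evolution factor all cancel in the ratio, and

$$R=H_1^{\rm NP}(\mu)\big/H_1^{\rm SM}(\mu) \tag{18}$$

to all orders, up to power corrections. With couplings taken at $\mu=\sqrt s$, no logarithm of $s/m_W^2$ remains.

In the LL channel $H$ has two components, and we need only the parts of $\Gamma$ and $D_p$ that are not scalar.

*The evolution.* Colour and hypercharge act on $H$ as scalars. Write $\log(-t/\mu^2)=L+\ell_t$, and similarly for $u$. By eq. (6) the terms in $L$ are also scalar. With $\ell_+=\frac12(\ell_t+\ell_u)$ and $\ell_-=\ell_t-\ell_u$, the algebra that led to eq. (16) gives

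$$\Gamma=\text{scalar}+\gamma_2\,S,\qquad S=\begin{pmatrix}-\ell_+&\frac38\ell_-\\2\ell_-&\ell_+\end{pmatrix}.$$

The matrix $S$ does not depend on $\mu$, and $S^2=\omega^2$ with $\omega^2=\ell_+^2+\frac34\ell_-^2$. The evolution from $\mu_h\sim\sqrt s$ down to $m_W$ is therefore a scalar times

$$1-\vartheta S,\qquad \vartheta=\frac{\tanh\eta\omega}{\omega},\qquad \eta=\int_{m_W}^{\mu_h}\frac{d\mu}{\mu}\,\gamma_2 . \tag{19}$$

The coupling in $\eta$ runs at two loops.

*The soft function.* The one-loop low-scale correction is eq. (7) with every $F$ replaced by $f_0$. Photon and $Z$ exchange multiply each process by a number. For $W$ exchange at $\mu_l=m_W$ we have $L_M=0$, so $f_0$ is the same constant in all three channels, and eq. (6) turns this contribution into a number too.

Through one loop, $D_p(m_W)$ is thus proportional to its tree-level value. This is $(1,-\frac14)$, $(1,\frac14)$ and $(0,\frac12)$ for $p=u,d,c$.

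Applying these vectors to $(1-\vartheta S)H(\mu_h)$, we obtain

$$\boxed{\begin{gathered}R_{{\rm NNLL},p}=\frac{\langle H^{\rm NP}\rangle_p}{\langle H^{\rm SM}\rangle_p},\\ \begin{aligned}\langle H\rangle_u&=\big[1+\vartheta(\ell_++\tfrac12\ell_-)\big]H_1-\tfrac14\big[1-\vartheta(\ell_+-\tfrac32\ell_-)\big]H_3,\\ \langle H\rangle_d&=\big[1+\vartheta(\ell_+-\tfrac12\ell_-)\big]H_1+\tfrac14\big[1-\vartheta(\ell_++\tfrac32\ell_-)\big]H_3,\\ \langle H\rangle_c&=\tfrac12(1-\vartheta\ell_+)H_3-\vartheta\ell_-H_1 .\end{aligned}\end{gathered}} \tag{20}$$

The coefficients $H^{\rm NP}$ are in eq. (16) and $H^{\rm SM}$ in appendix B, both with $\overline{\rm MS}$ parameters at $\mu_h$. In the other channels $R_{\rm NNLL}$ is eq. (18).

To assess the accuracy, let $\hat a$ be any SM loop-counting parameter and hold $\hat a\log(s/m_W^2)$ fixed. We have omitted three things:

- the two-loop term of $H$;
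- the two-loop term of $D_p$;
- the three-loop non-scalar term of $\Gamma$, which multiplies one logarithm.

Each is of order $\hat a^2$, so eq. (20) is NNLL accurate. In particular, it fixes every power of $\log(s/m_W^2)$ in the two-loop new physics amplitude in terms of the SM one. Coefficients defined at a much higher scale $\Lambda$ must first be evolved to $\mu_h$ with the two-loop equations [19], expressed in the scheme (4).

Finally, let $R^\infty_{\text{1-loop}}$ be the leading term of eq. (12) at large $s$ and fixed angle. It is also the one-loop expansion of $R_{\rm NNLL}$. Therefore

$$R=R_{\rm NNLL}+R_{\text{1-loop}}-R^\infty_{\text{1-loop}} \tag{21}$$

is exact at one loop and NNLL accurate at high energy.

## 4 The W and Y parameters

We give the explicit formulas first, then the checks, and then the size of the new terms. A last subsection deals with pure QCD corrections.

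### 4.1 Explicit factors

With the definitions of ref. [2],

$$K_{abcd}=k_WT^I_{ab}T^I_{cd}+k_Y\,y_ay_c\,\delta_{ab}\delta_{cd},\qquad k_W=-\frac{g^2\rm W}{m_W^2},\quad k_Y=-\frac{g'^2\rm Y}{m_W^2}.$$

Thus $K_1=k_Yy_qy_l$ and $K_3=k_W$. For a light external fermion, the vertex in eq. (10) becomes

$$\Gamma^V=k_WT^I\,{\rm tr}(T^I\Pi_0^V)+k_Y\,y\,{\rm tr}(y\,\Pi^V_0)+s\,p_1\big(k_WT^I\mathcal T^VT^I+k_Yy^2\mathcal T^V\big).$$

In the massless limit we use ${\rm tr}\,y^2=10$, ${\rm tr}\,T^IT^J=6\delta^{IJ}$ and $T^IT^JT^I=-\frac14T^J$. This gives

$$\begin{aligned}P_1&=h\big\{20k_Yp_0+\big[k_Y(y_q^2+y_l^2)+k_W(C_q+C_l)\big]p_1\big\},\\ P_3&=g^2\big\{12k_Wp_0+\big[k_Y(y_q^2+y_l^2)-\tfrac12k_W\big]p_1\big\}.\end{aligned} \tag{22}$$

If the currents that define W and Y include the Higgs, one adds $hk_Yp_H$ and $g^2k_Wp_H$ respectively.

### 4.2 Checks

**Vertex functions.** $F_V$ is the standard weak vertex function [20], and $f_{V,S}$ are the known massless form factors. At zero momentum, $-2(F_t-F_u)$ equals $6\log(\mu^2/M^2)+11$ for equal chiralities and $1-6\log(\mu^2/M^2)$ for opposite ones. These combinations appear in NLO matching in the same scheme [16], which tests the scheme-dependent constants.

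**Infrared logarithms.** At large $s$, eq. (8) reproduces the isospin-mixing logarithms of ref. [2]. So does eq. (20) at first order in $\eta$.

**Ultraviolet logarithms.** Requiring that the amplitude be independent of $\mu$ gives, with $\dot K=16\pi^2dK/d\log\mu$,

$$\begin{aligned}\dot K_1&=\pm12hK_1+\tfrac94g^2K_3+\tfrac43h\big[k_Y(20+y_q^2+y_l^2)+k_W(C_q+C_l)\big],\\ \dot K_3&=12hK_3+12g^2K_1-6g^2K_3+\tfrac43g^2\big[\tfrac{23}2k_W+k_Y(y_q^2+y_l^2)\big].\end{aligned}$$

The upper sign is for equal chiralities. These are the gauge terms of the known one-loop equations [21].

Evaluated at $k_W=-1$ or $k_Y=-1$, the quantity $-\dot K$ reproduces 13 of the 16 $\beta$-functions tabulated in ref. [2]. Examples are $\beta_{c,W}=(28g^2-3g'^2)/6$ and $\beta_{c,Y}=-17g^2/54$. In this normalization they multiply $\log(\Lambda/\sqrt s)$, rather than the $\log(\Lambda^2/s)$ printed there.

The three exceptions are the Y entries with a right-handed lepton. In units of $g'^2$:

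| | $(q_L,e_R)$ | $(u_R,e_R)$ | $(d_R,e_R)$ |
|---|---|---|---|
| this work | $-811/162$ | $-1112/81$ | $868/81$ |
| ref. [2] | $-883/162$ | $-1256/81$ | $940/81$ |

In each case the difference is $\frac83g'^2K$. This is exactly the effect of counting the two-family operators $(\bar e\gamma^\mu e)(\bar e'\gamma_\mu e')$ twice, once in each Fierz ordering.

### 4.3 Size of the new terms

Consider charged DY at $90^\circ$, with ${\rm Y}=0$ and $\mu_h=\sqrt s$. Here $\ell_-=0$, the function $\vartheta$ drops out, and $R=H_3^{\rm NP}/H_3^{\rm SM}$. The logarithmic approximation gives $R=sk_W/g^2$, with running parameters.

Inserting $L=-i\pi$, $\ell_{t,u}=-\log2+i\pi$ and $h=-g'^2/12$ in eqs. (16), (22) and (24), we find

$${\rm Re}\,R=\frac{sk_W}{g^2}\Big[1-\frac{g^2}{16\pi^2}\Big(\frac{143}9+\log2+2\log^22\Big)+\frac{g'^2}{16\pi^2}\,\frac{9-\log2}6\Big].$$

For $g^2=0.41$ and $g'^2=0.13$ the bracket is $1-0.044$. The shift is several times the percent-level accuracy that ref. [2] inferred from the SM comparison. It rescales the extracted $\overline{\rm MS}$ value of W, and does not alter the reach materially. The resummation parameter is small at the LHC, with $\eta\simeq0.03$ at $2$ TeV.

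### 4.4 QCD beyond NLO

Ref. [2] stopped at NLO in QCD because at NNLO the leptons can couple to different quark lines. For W and Y, the familiar photon–$Z$ decomposition removes this obstacle.

Write $g_{Z,f}=(g/c_w)(T^3_f-s_w^2Q_f)$. For every quark, including the top,

$$T^3_q=s_w^2Q_q+\frac{c_w}{g}g_{Z,q},\qquad y_q=c_w^2Q_q-\frac{c_w}{g}g_{Z,q}.$$

At lowest EW order and to all orders in QCD, the neutral amplitude is therefore $A_\chi\mathcal M_\gamma+B_\chi\mathcal M_Z$. The coefficients depend only on $s$ and on the lepton chirality $\chi$:

$$A_\chi=1+\frac{s\,(s_w^2k_WT_l^3+c_w^2k_Yy_l)}{e^2Q_l},\qquad B_\chi=1+\frac{(s-m_Z^2)\,c_w(k_WT^3_l-k_Yy_l)}{g\,g_{Z,l}}.$$

Squaring, and eliminating the interference in favour of the SM cross-section,

$$d\sigma=\sum_\chi\Big[A_\chi B_\chi\,d\sigma^\chi_{\rm SM}+A_\chi(A_\chi-B_\chi)\,d\sigma^\chi_\gamma+B_\chi(B_\chi-A_\chi)\,d\sigma^\chi_Z\Big]. \tag{23}$$

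Full, photon-only and $Z$-only SM samples thus suffice at any QCD order. The charged cross-section is rescaled by a single function of $s$. The EW corrections computed above can be added to eq. (23).

## 5 Conclusions

We have extended analytic reweighting for DY contact interactions from one-loop EW logarithms to the exact one-loop amplitude, matched to NNLL resummation. The result covers all flavour-conserving current–current operators and involves nothing harder than a dilogarithm. Sudakov logarithms cancel from the reweighting factor except in the LL channel, where they enter only through $\tanh(\eta\omega)/\omega$.

The NNLL statement concerns the $2\to2$ amplitude at fixed angle. It does not cover EW corrections to events with hard jets. As in ref. [2], real $W$ and $Z$ emission must be added according to the experimental selection.

Two extensions are natural. Bottom-initiated production requires the vertex functions with an internal top quark. Consistency at order $1/\Lambda^4$ requires double insertions and dimension-eight operators. These change only the hard coefficients, so the form of eq. (20) would carry over.

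## Appendix A: Vertex integrals

Let the two legs carry momenta $p$ and $p'$ along the fermion line, with $z=(p-p')^2$. Introduce Feynman parameters $x_{1,2}$ for the two fermion propagators, and let $\int$ denote the integral over $x_{1,2}\ge0$, $x_1+x_2\le1$. The denominator is $M^2D$, with

$$D=1-x_1-x_2+r\,x_1x_2 .$$

The fermion momenta are $k+(1-x_1)p-x_2p'$ and $k+(1-x_2)p'-x_1p$. In units of the tree structure, the numerator is $\kappa k^2/d+N$. The graph, divided by its group factor and multiplied by $16\pi^2$, is

$$G=\frac\kappa2\int\Big(\frac1\epsilon+\log\frac{\mu^2}{M^2D}\Big)-\int\frac{N}{M^2D}.$$

The second integral is finite, so $N$ can be computed in four dimensions after a Fierz rearrangement. For the vector and scalar currents,

$$N_V=-2z(1-x_1)(1-x_2),\qquad N_S=N_V-2z\,x_1x_2 .$$

In the $s$ channel $\kappa=(2-d)^2=4-8\epsilon+O(\epsilon^2)$. In the $t$ and $u$ channels $\kappa$ is given by the first and second line of eq. (4), respectively.

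We define $G_V$ with $\kappa=4-8\epsilon$ and $G_S$ with $\kappa=16-16\epsilon$. For either chirality the $u$-channel $\kappa$ exceeds the corresponding value by $12\epsilon$. Since $\int1=\frac12$, this adds $3$ to $G$.

Integration over $x_2$ gives $\int dx_2/D=\log(rx_1)/(rx_1-1)$. Hence

$$I_0\equiv\int\frac1D=\frac\Phi r,\qquad I_1\equiv\int\frac{x_1}D=\frac{\Phi+r(\log r-1)}{r^2}.$$

The remaining integrals are

$$r\int\frac{x_1x_2}D=\frac12-I_0+2I_1,\qquad \int\log D=\frac12\log r-\frac32+I_0-I_1 .$$

The first follows from $\int D/D=\frac12$. For the second, both sides have the same $r$-derivative, because $(I_0-I_1)'=-(I_0-2I_1)/r$, and both tend to $-\frac34$ as $r\to0$. Substituting,

$$\begin{aligned}G_V(z)-G_V(0)&=\tfrac12-\log r-2rI_0+(4r-2)I_1,\\ G_S(z)-G_V(z)&=\frac3\epsilon+3\log\frac{\mu^2}{-z}+6-4I_0+2I_1 .\end{aligned}$$

The first line is $F_V$. The sum of the two lines, with the pole subtracted, is $F_S$.

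## Appendix B: SM hard coefficients

The one-loop hard coefficients for scattering of two distinct fermions are given for $SU(N)$ in eqs. (33)–(37) of ref. [22]. We cross them to the $s$ channel and adapt them as follows:

- The abelian sum of box graphs, $B$ below, multiplies $h^2+\frac3{16}g^4+(2hg^2+\frac12g^4)\tau$.
- For $SU(2)$ we set $C_A=2$ and $n_f=6$. The Higgs doublet adds $\frac12p_H$ to the vacuum polarization.
- For $U(1)$ the vacuum polarization is $10p_0+\frac12p_H$.

With the factor (15) removed,

$$\begin{aligned}sH_1^{\rm SM}&=h+\frac1{16\pi^2}\Big[hg'^2\Big(\frac{41}6L-\frac{104}9\Big)+\Big(h^2+\frac3{16}g^4\Big)B\Big],\\ sH_3^{\rm SM}&=g^2+\frac{g^2}{16\pi^2}\Big[g^2\Big(\frac{106}9+2\pi^2-\frac{19}6L-4\ell_uL\Big)+\Big(2h+\frac{g^2}2\Big)B\Big].\end{aligned} \tag{24}$$

Outside the LL channel only the first line exists, without the $g^4$ term. For equal chiralities $B=-4L\ell_--X(t,u)$, and for opposite ones $B=-4L\ell_-+X(u,t)$, where

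$$X(t,u)=\frac su\Big[\frac{t-u}u\,(\ell_t^2+\pi^2)+2\ell_t\Big].$$

Differentiating eqs. (16) and (24) with respect to $\mu$, with running couplings, confirms that both evolve with the same matrix $S$.

## References

[1] M. Farina, G. Panico, D. Pappadopulo, J. Ruderman, R. Torre, A. Wulzer, arXiv:1609.08157.

[2] R. Torre, L. Ricci, A. Wulzer, arXiv:2008.12978.

[3] G. Panico, L. Ricci, A. Wulzer, arXiv:2103.10532.

[4] H. El Faham, K. Mimasu, D. Pagani, C. Severi, E. Vryonidou, M. Zaro, arXiv:2412.16076.

[5] S. Dawson, P. P. Giardino, A. Ismail, arXiv:1811.12260; S. Dawson, P. P. Giardino, arXiv:2105.05852.

[6] L. Bellafronte, S. Dawson, P. P. Giardino, H. Liu, arXiv:2507.02039.

[7] S. Chen, A. Glioti, R. Rattazzi, L. Ricci, A. Wulzer, arXiv:2202.10509.

[8] J. M. Lindert, L. Mai, arXiv:2604.14320.

[9] D. Marzocca, M. Morales-Alvarado, arXiv:2607.07791; *DYSMEFT: EFT constraints from Drell-Yan tails in the AI era*, arXiv:2612.33302.

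[10] J. Chiu, F. Golf, R. Kelley, A. V. Manohar, arXiv:0712.0396; J. Chiu, R. Kelley, A. V. Manohar, arXiv:0806.1240.

[11] J. Chiu, A. Fuhrer, R. Kelley, A. V. Manohar, arXiv:0909.0012 and arXiv:0909.0947.

[12] J. H. Kühn, S. Moch, A. A. Penin, V. A. Smirnov, hep-ph/0106298; B. Jantzen, J. H. Kühn, A. A. Penin, V. A. Smirnov, hep-ph/0509157.

[13] W. Dekens, P. Stoffer, arXiv:1908.05295.

[14] Z. Bern, J. Parra-Martinez, E. Sawyer, arXiv:2005.12917.

[15] B. Grzadkowski, M. Iskrzyński, M. Misiak, J. Rosiek, arXiv:1008.4884.

[16] A. J. Buras, P. H. Weisz, Nucl. Phys. B333 (1990) 66; A. J. Buras, J. Girrbach, arXiv:1201.1302.

[17] S. Brensing, S. Dittmaier, M. Krämer, A. Mück, arXiv:0710.3309; S. Dittmaier, M. Huber, arXiv:0911.2329.

[18] S. M. Aybat, L. J. Dixon, G. Sterman, hep-ph/0607309; T. Becher, M. Neubert, arXiv:0901.0722.

[19] L. Born, J. Fuentes-Martín, A. E. Thomsen, arXiv:2601.19974.

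[20] M. Böhm, W. Hollik, H. Spiesberger, Fortsch. Phys. 34 (1986) 687.

[21] R. Alonso, E. E. Jenkins, A. V. Manohar, M. Trott, arXiv:1312.2014.

[22] R. Kelley, M. D. Schwartz, arXiv:1008.2759.
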